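# The inverse problem for singular-boundary reductions of type-Q ABS equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for the lattice equation Q4 on a strip between two singular boundaries. The constants in the solution are identified with the zeros of a theta function built from the data, and with the principal parts of an associated Weyl function. Every solution without further singularities is obtained, including the confluent ones, and the lattice parameters may vary. As an application, a solution with period $p$ along one singular boundary is shown to end on a second one, generically after exactly $2p-2$ free diagonals, at values independent of the data. The solution of the Cauchy problem descends to Q3, Q2 and Q1.

## 1 Introduction

Our aim is to solve the Cauchy problem for Adler's equation Q4 [1] on a singularity-bounded strip. Q4 heads the list of multidimensionally consistent quad equations of Adler, Bobenko and Suris (ABS) [2, 3]. Its solutions can be singular along whole staircases of edges [4], and two parallel staircases cut out a system with finitely many degrees of freedom. On a sub-lattice this is an open chain of elliptic Toda type [5].

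Atkinson and Joshi [6] introduced this reduction. By Bäcklund iteration they found a solution depending on parameters $\lambda_i$ and amplitudes $\rho_{i,0}$ (their Theorem 3). They left open the inverse problem of recovering these constants from Cauchy data. Their expression assumes constant lattice parameters, and reaches solutions with coinciding $\lambda_i$ only through limits. We go further in three respects.

- We solve the inverse problem in closed form, for arbitrary lattice parameters $\alpha_n,\beta_m$ (Theorem 2(i)).
- We classify all strip solutions that have no further singular edges. For strips with at least two degrees of freedom, every pattern of coincidences occurs (Theorem 2(ii), (iii)).
- We prove that periodicity along one singular boundary creates the second boundary, and we find its position and values (Theorem 3).

The model for the first two results is Moser's solution of the open Toda lattice by a Weyl function [7]. The corresponding reduction of the lattice KdV equation was solved in [8]. Open reductions with other boundary conditions have been studied through their integrals, for quad equations in [9] and for the elliptic Toda chain in [10].

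Our tools are borrowed from orthogonal polynomials. They are Heine's multiple integral [11] and the pairing of a polynomial with its function of the second kind [12]. Elliptic versions have appeared in other problems [13, 14, 15].

The return of a singularity in a periodic system is Glick's Devron property [16]. For the cross-ratio equation, a degeneration of Q4, return within $2p-2$ steps was proved by Affolter, de Tilière and Melotti [17], extending results of Glick and Yao. We know of no earlier result of this kind for Q4.

Sections 2 and 3 fix the equation and the boundary problem. Sections 4 to 6 construct solutions from linear functionals, and Section 7 recovers the functional from Cauchy data. The main theorem is in Section 8. Periodic solutions are treated in Section 9, and the other equations and higher dimensions in Section 10.

## 2 The equation and its Lax matrix

Let $\Lambda$ be a period lattice with Weierstrass functions $\sigma$ and $\wp$, and write $[z]=e^{c_0z^2}\sigma(z)$. The constant $c_0$ matters only in Section 10. For $\omega\in\Lambda$,
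$$[z+\omega]=\epsilon_\omega e^{\eta_\omega(z+\omega/2)}[z],\qquad \epsilon_\omega=\pm1 .$$
Points of $\mathbb P^1$ are represented by non-zero vectors in $\mathbb C^2$, and $\langle u,v\rangle=\det(u,v)$. The vector $\phi(\xi)=[\xi]^2(1,\wp(\xi))^T$ is entire, even and never zero, and
$$\langle\phi(\xi),\phi(\xi')\rangle=[\xi+\xi'][\xi-\xi'].\tag{2.1}$$
Its components are a basis of the entire functions with the multipliers of $[\xi]^2$. By Legendre's relation $e^{-\eta_\omega\xi}\phi(\xi+\omega/2)$ has the same multipliers. Hence there are constant matrices $S_\omega$ with
$$\phi(\xi+\tfrac\omega2)=e^{\eta_\omega\xi}S_\omega\phi(\xi),\qquad S_\omega^2=e^{\eta_\omega\omega/2}I,\qquad \det S_\omega=\epsilon_\omega e^{\eta_\omega\omega/2}.\tag{2.2}$$

Define a matrix $L_a(u,\tilde u;\lambda)$ by
$$\begin{aligned}L_a(\phi(\xi),\tilde u;\lambda)v=\frac1{[2\xi]}\Big(&\langle\phi(\xi+a),\tilde u\rangle\langle\phi(\xi-\lambda),v\rangle\,\phi(\xi-a+\lambda)\\-&\langle\phi(\xi-a),\tilde u\rangle\langle\phi(\xi+\lambda),v\rangle\,\phi(\xi+a-\lambda)\Big).\end{aligned}\tag{2.3}$$
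The large bracket is an odd theta function of $\xi$ and vanishes at the half-periods. The quotient is therefore entire, with the multipliers of $\phi$, so $L_a$ extends to a bilinear function of $u$ and $\tilde u$. The equation Q4 is
$$\langle L_\alpha(u,\tilde u;\beta)\hat u,\hat{\tilde u}\rangle=0,\tag{2.4}$$
where tilde and hat are the shifts in $n$ and $m$. This is its three-leg form [2, 5]. It agrees with the Jacobi form after a Möbius transformation, see [6, Section 8]. The left side changes sign when the two lattice directions are exchanged.

From (2.1) and the identity $\langle x,w\rangle y-\langle y,w\rangle x=\langle x,y\rangle w$ we get
$$L_a(u,\tilde u;0)v=[2a]\langle u,v\rangle\tilde u,\qquad L_a(u,\tilde u;a)v=[2a]\langle\tilde u,v\rangle u,\tag{2.5}$$
$$\det L_a(u,\tilde u;\lambda)=[2\lambda][2\lambda-2a]\,h_a(u,\tilde u).\tag{2.6}$$
Here $h_a$ is the symmetric biquadratic with $h_a(\phi(\xi),\tilde u)=\langle\phi(\xi+a),\tilde u\rangle\langle\phi(\xi-a),\tilde u\rangle$. An edge with parameter $a$ is *singular* when $h_a$ vanishes on it [3].

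The following bookkeeping will be used throughout. A function of $\lambda$ has *type* $(q,c)$ if the shift $\lambda\to\lambda+\omega/2$ multiplies it by
$$\epsilon_\omega^{\lfloor q/2\rfloor}\exp\big(\eta_\omega(q\lambda-c+\lfloor q/2\rfloor\omega/2)\big)$$
and, in addition, applies $S_\omega$ to a vector or conjugates a matrix by $S_\omega$. The integer $q$ is odd for vectors and even for scalars and matrices.

Thus $\phi(\xi\pm\lambda)$ has type $(1,\mp\xi)$ and $[2\lambda-z]$ has type $(2,z)$. By (2.2), types add under products, under brackets, and in forming the matrix $v\mapsto\langle x,v\rangle y$. In particular $L_a$ has type $(2,a)$.

**Lemma 1.** *An entire vector of type $(-1,c)$ is zero. If $[2a]\ne0$, an entire matrix of type $(2,a)$ that vanishes at $\lambda=0$ is zero.*

*Proof.* The vector, multiplied by $[\lambda+c]^2$, is an entire elliptic function with a zero. The matrix is divisible by $[2\lambda]$, and the quotient has multiplier $e^{-2\eta_\omega a}$ under $\lambda\to\lambda+\omega$. After multiplication by $[\lambda+2a]/[\lambda]$ it is elliptic with at most one simple pole, hence constant. It vanishes at $\lambda=-2a$. ∎

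Comparing values at $\lambda=0$ now gives
$$\operatorname{adj}L_a(u,\tilde u;\lambda)=-L_a(\tilde u,u;\lambda).\tag{2.7}$$

## 3 The singularity-bounded strip

The edges leaving $(n,m)\in\mathbb Z^2$ in the two positive directions carry parameters $\alpha_n$ and $\beta_m$. We assume that $[2\alpha_n]$, $[2\beta_m]$ and $[2\alpha_n-2\beta_m]$ never vanish. Define $\zeta$ by
$$\zeta(0,0)=\zeta_0,\qquad \tilde\zeta=\zeta+\alpha_n,\qquad \hat\zeta=\zeta+\beta_m .$$
The *level* of a vertex is $\mu=n+m$.

**Definition 1.** Let $1\le\nu\le\infty$. A solution of (2.4) on levels $-1,\dots,\nu+1$ is *non-singular to depth $\nu$* if it is represented by $\phi(\zeta)$ on levels $-1$ and $0$, and no edge within levels $0,\dots,\nu$ is singular.

A *non-singular strip solution* with $M\ge1$ degrees of freedom is a solution non-singular to depth $M+1$ that is represented by $\phi(\zeta-2\gamma)$ on levels $M+1$ and $M+2$. Here $\gamma$ is a given constant.

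These are the boundary conditions of [6], with $\zeta_0$ shifted by $\gamma$. By (2.3), the equation holds automatically on quadrilaterals whose lowest vertex is on level $-1$.

A *path* is a sequence of $M+1$ steps in positive directions from level $0$ to level $M+1$. Cauchy data are values at its $M$ inner vertices. Throughout we put
$$K=\lceil M/2\rceil+1 .$$

## 4 Solutions from linear functionals

Let $\mathcal F$ be the space of meromorphic functions with $F(z+\omega)=e^{-2\eta_\omega\zeta_0}F(z)$. For a formal sum $X=\sum n_j(a_j)$, with $n_j\in\mathbb Z$ and $a_j\in\mathbb C$, put
$$|X|=\sum n_j,\qquad \zeta_X=\zeta_0+\sum n_ja_j,\qquad w_X(z)=\prod[z-2a_j]^{-n_j}.$$
Let $\mathcal F(X)$ consist of those $F\in\mathcal F$ for which $F/w_X$ is entire. It has dimension $|X|$ when $|X|\ge1$.

Let $\ell$ be any linear functional on $\mathcal F$, and write $\Delta(z)=\prod_{i<j}[z_i-z_j]$. For $|X|=2k\ge0$ define
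$$\Phi_X=\frac1{k!}\,\ell^{\otimes k}\Big(\Delta(z)^2\,\phi(\zeta_X-z_1-\dots-z_k)\prod_{j=1}^kw_X(z_j)\Big)\in\mathbb C^2.\tag{4.1}$$
This makes sense because, on comparing multipliers, the argument lies in $\mathcal F(X)$ in each variable.

Attach a formal sum $Y$ to each vertex by $Y(0,0)=0$, $\tilde Y=Y+(\alpha_n)$ and $\hat Y=Y+(\beta_m)$. Of the two sums $Y$ and $Y+(0)$, let $X$ be the one of even degree and $Z$ the one of odd degree. Put $\Phi=\Phi_X$, so that $k=\lceil\mu/2\rceil$, and $\Phi=\phi(\zeta)$ on levels $-1$ and $0$. On levels $\mu\ge0$ also put
$$\psi(\lambda)=\Phi_{Z-(\lambda)},\qquad \chi(\lambda)=\Phi_{Z+(\lambda)},\qquad U=\langle\psi(\lambda),\chi(\lambda)\rangle .$$
The vector $\psi$ is entire in $\lambda$.

In the next lemma a tilde denotes the far end of an edge with parameter $a$, in either positive direction. Directly from the definitions,
$$\tilde\Phi=\chi(a),\qquad\text{so that}\qquad U=\langle\psi(a),\tilde\Phi\rangle.\tag{4.2}$$
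We abbreviate
$$(b,s,t)=\begin{cases}(1,\ [2\lambda],\ [2\lambda-2a]),&\mu\text{ even},\\ ([2a],\ 1,\ [2\lambda][2\lambda-2a]),&\mu\text{ odd}.\end{cases}$$

**Lemma 2.** *For every $\ell$ and $\mu\ge0$, the quantity $U$ is independent of $\lambda$. With $L=L_a(\Phi,\tilde\Phi;\lambda)$,*
$$L\psi=-bUs\,\tilde\psi,\qquad L\chi=-bUt\,\tilde\chi,\qquad h_a(\Phi,\tilde\Phi)=b^2U\tilde U.\tag{4.3}$$

*Proof.* For given values of $\lambda$, the assertions involve $\ell$ only on a finite-dimensional space. There $\ell$ is a combination of evaluations, at points that can be chosen to avoid any finite set modulo $\Lambda$. So we may assume $\ell(F)=\sum\rho_iF(y_i)$. We take the $y_i$ inequivalent, and away from $0$, from the given values of $2\lambda$, and from the zeros and poles of $w_Y$ and $w_{\tilde Y}$.

By (4.1), $\psi$ has type $(|Z|,\zeta)$ and $\chi$ has type $(-|Z|,-\zeta)$. The only poles of $\chi$ are at $2\lambda\equiv y_i$. Collecting the terms of (4.1) in which one variable equals $y_i$ gives
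$$\chi(\lambda)=\frac{\rho_iw_Z(y_i)}{y_i-2\lambda}\,\psi(y_i/2)+O(1).\tag{4.4}$$
Hence $U$ is entire of type $(0,0)$, and so is constant.

Consider the matrix
$$G(\lambda)v=s\,\langle v,\chi\rangle\,\tilde\psi+t\,\langle\psi,v\rangle\,\tilde\chi .$$
Both terms have type $(2,a)$. Since $w_{\tilde Z}(2\lambda)/w_Z(2\lambda)=s/t$, their poles cancel by (4.4). Thus $G$ is entire.

For even $\mu$ we have $s(0)=0$, $\psi(0)=\Phi$ and $\tilde\chi(0)=\tilde\Phi$. For odd $\mu$ we have $t(0)=0$, $\chi(0)=\Phi$ and $\tilde\psi(0)=\tilde\Phi$. In both cases (2.5) gives $L(0)=-bG(0)$, so $L=-bG$ by Lemma 1.

Finally $G\psi=Us\tilde\psi$, $G\chi=Ut\tilde\chi$ and $\det G=stU\tilde U$. With (2.6) this proves (4.3). ∎

Apply the second identity of (4.3) at the parameter of the transverse edge. Returning to the usual meaning of the shifts, we obtain
$$L_\alpha(\Phi,\tilde\Phi;\beta)\,\hat\Phi=C\,U\,\hat{\tilde\Phi},\tag{4.5}$$
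where $C\ne0$ depends only on $\alpha,\beta$ and the parity of $\mu$. The same holds with the directions exchanged. So $\Phi$ satisfies (2.4) for every $\ell$.

Up to constant factors, $U$ is the known potential of the biquadratic [1, 2], whose relation to the tau function is described in [18].

## 5 One singular boundary

For a vertex $x$ on level $\mu\ge0$ let $\mathcal F_x=\mathcal F(Y+(0))$, which has dimension $\mu+1$. Let $\mathcal F_\infty$ be the union of these spaces. The quantities $\Phi$, $\psi$ and $U$ depend only on the restriction of $\ell$ to $\mathcal F_\infty$, and we identify functionals that agree there.

**Theorem 1.** *If $U\ne0$ on levels $0,\dots,\nu$, then $\Phi$ represents a solution that is non-singular to depth $\nu$. Every such solution arises in this way, from a functional that is unique up to a factor.*

*Proof.* The first statement follows from (4.2), (4.3) and (4.5).

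For the second, take an edge with parameter $a$ from a vertex $x$ on level $0$ to a vertex $x'$ on level $1$. The components of $w_{X'}\phi(\zeta'-z)$ are a basis of $\mathcal F_{x'}$. So prescribing $\ell$ on $\mathcal F_{x'}$ is the same as prescribing $\Phi_{x'}$. The line $\mathcal F_x$ is spanned by
$$w_Z\,[2\zeta-z]=\langle\phi(\zeta-a),\,w_{X'}\phi(\zeta'-z)\rangle ,$$
and the value of $\ell$ on this function is $U_x=\langle\phi(\zeta-a),\Phi_{x'}\rangle$.

If $\Phi_{x'}$ represents the given solution, this value is non-zero because the edge is not singular. Moving along level $1$, we can therefore scale the representatives so that the two values obtained for each $U_x$ agree. The scaling is unique up to one common factor.

On any quadrilateral with lowest vertex $x$ on a level $\mu\ge0$,
$$\mathcal F_{\tilde x}\cap\mathcal F_{\hat x}=\mathcal F_x,\qquad \mathcal F_{\tilde x}+\mathcal F_{\hat x}=\mathcal F_{\hat{\tilde x}} .$$
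The first equality holds because $2\alpha_n\not\equiv2\beta_m$, and the second follows by counting dimensions. Hence the functional extends uniquely, level by level, to $\mathcal F_\infty$.

Now suppose that $\Phi$ represents the solution on levels $\mu$ and $\mu+1$, where $0\le\mu<\nu$. The edges between these levels are not singular. By (4.3) and (2.6), $U\ne0$ on both levels and the matrix in (4.5) is invertible. So $\hat{\tilde\Phi}$ is non-zero, and represents the only value allowed by (2.4). Induction completes the proof. ∎

## 6 The second boundary

Let $D$ be an effective divisor on $\mathbb C/\Lambda$ that contains none of the points $2\alpha_n,2\beta_m$. We say that $\ell$ is *supported on $D$* if $\ell(F)=0$ for all $F\in\mathcal F_\infty$ such that $[z]F$ vanishes on $D$.

By the Riemann–Roch theorem, $\mathcal F_\infty$ realises all jets on such a divisor. These functionals therefore form a space of dimension $\deg D$, and they are given by
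$$\ell(F)=-\sum_{y\in D}\operatorname{Res}_{z=y}\,[z]F(z)W(z)\,dz.\tag{6.1}$$
Here $y$ runs through representatives of the distinct points of $D$, and $W$ is meromorphic near these points with poles bounded by $D$. It also follows that a functional supported on two divisors is supported on their common part.

**Lemma 3.** *Let $\ell$ be supported on $D$, which has degree $N$ and sum $2\gamma$. Then $\Phi\in\mathbb C\,\phi(\zeta-2\gamma)$ on levels $2N-1$ and $2N$, and $\Phi=0$ on higher levels. If $0\in D$, then also $\Phi\in\mathbb C\,\phi(\zeta-2\gamma)$ on level $2N-2$, and $\Phi=0$ on level $2N$.*

*Proof.* If $D$ consists of distinct points $y_i$, put $\rho_i=-\operatorname{Res}_{y_i}W$. Then
$$\Phi=\sum_{|I|=k}\ \prod_{i<j\in I}[y_i-y_j]^2\ \prod_{i\in I}\rho_i\,([z]w_X)(y_i)\ \phi\Big(\zeta-\sum_{i\in I}y_i\Big).\tag{6.2}$$
The sum has one term when $k=N$ and none when $k>N$.

For general $D$, write the residues as integrals over fixed small circles and separate the poles of $W$ slightly. The first statement follows by continuity. On even levels $[z]w_X$ vanishes at $0$. This removes one copy of $0$ from $D$, and gives the second statement. ∎

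**Definition 2.** A *spectral divisor* is an effective divisor of degree $K$ and sum $2\gamma$ that contains no point $2\alpha_n$ or $2\beta_m$, and that contains $0$ exactly when $M$ is odd.

By Lemma 3, a functional supported on a spectral divisor has $\Phi\in\mathbb C\,\phi(\zeta-2\gamma)$ on levels $M+1$ and $M+2$.

**Lemma 4.** *Let $M\ge2$ and let $D$ be a spectral divisor. At each vertex on levels $0,\dots,M+1$, the polynomial $U$ does not vanish identically on the functionals supported on $D$.*

*Proof.* Write $|Z|=2k+1$ at the vertex. Let $D'$ be $D$, with one copy of $0$ removed if $M$ and $\mu$ are both odd. Then $\deg D'\ge\max(2,k+1)$, and $G\mapsto\ell(w_ZG)$ can be any functional of the jet of $G$ on $D'$.

If $k=0$ then $U=\ell(w_Z[2\zeta-z])$. The function $[2\zeta-z]$ cannot vanish on $D'$, so the claim holds.

If $k\ge1$, take points $y_0,\dots,y_k$ forming a subdivisor of $D'$. Put $\Sigma=\sum y_i$ and $\Pi(z)=\prod[z-y_i]$. Choose $\ell$ with $\ell(w_ZG)=\sum\operatorname{Res}GR/\Pi$, where $R$ is holomorphic and non-zero near the $y_i$.

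Suppose first that the points are distinct, with masses $r_i=R(y_i)/\Pi'(y_i)$. Then $\chi$ has one term and $\psi$ has $k+1$ terms, and (2.1) gives
$$U=\Big(\Delta(y)^2\prod_ir_i\Big)^2\sum_j\frac{[2\zeta-2\Sigma+y_j]}{r_j\,\Pi'(y_j)^2}
=\prod_iR(y_i)^2\ \sum\operatorname{Res}\frac{[2\zeta-2\Sigma+z]}{R(z)\Pi(z)}\,dz .$$
By continuity the last expression remains valid when points coincide. Its numerator has only one zero modulo $\Lambda$, so it does not vanish on a divisor of degree $k+1\ge2$. Hence $U\ne0$ for a suitable jet of $1/R$. ∎

## 7 The Weyl function of the Cauchy data

Take the first vertex of a path as the origin. Let $a_1,\dots,a_{M+1}$ be the parameters of its edges, and let $u_0,\dots,u_{M+1}$ represent the values on it. We transport a vector from the far boundary back to the origin:
$$\Xi_{M+1}=\phi(\zeta_{M+1}-2\gamma+\lambda),\qquad
\Xi_{\mu-1}=\frac{L_{a_\mu}(u_\mu,u_{\mu-1};\lambda)\,\Xi_\mu}{[2\lambda]^{\varepsilon_\mu}}.\tag{7.1}$$
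Here $\zeta_{M+1}$ is the value of $\zeta$ at the last vertex, $\varepsilon_\mu=1$ if $M+1-\mu$ is even, and $\varepsilon_\mu=0$ otherwise.

By (2.5) and descending induction, $\Xi_\mu(0)\in\mathbb Cu_\mu$ whenever $M+1-\mu$ is even, and every division is exact. So $\Xi_0$ is entire, of type $(2K-1,\,2\gamma-\zeta_0)$. Define
$$P(\lambda)=\langle\phi(\zeta_0-\lambda),\,\Xi_0(\lambda)\rangle.\tag{7.2}$$
This has type $(2K,2\gamma)$, so it is a theta function of $z=2\lambda$ of order $K$. For odd $M$ we have $P(0)=0$.

**Definition 3.** Cauchy data are *admissible* if no edge of the path is singular and $P$ vanishes at none of the $\alpha_n,\beta_m$.

For admissible data let $D$ be the divisor of zeros of $P(z/2)$. It has degree $K$ and sum $2\gamma$. Choose a constant vector $e$ with $\langle e,\phi(\zeta_0-y/2)\rangle\ne0$ at the chosen representatives $y$ of its points. The *Weyl function* is
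$$W(2\lambda)=\frac{\langle e,\Xi_0(\lambda)\rangle}{\langle e,\phi(\zeta_0-\lambda)\rangle\,P(\lambda)}.\tag{7.3}$$

**Lemma 5.** *For admissible data, define $\ell$ on $\mathcal F$ by (6.1) and (7.3). Then $\Phi$ is a non-zero multiple of $u_\mu$ at every vertex of the path.*

*Proof.* Subscripts denote vertices of the path. We first show that
$$\chi_0(\lambda)=\ell\left(\frac{\phi(\zeta_0+\lambda-z)}{[z][z-2\lambda]}\right)=\frac{\Xi_0(\lambda)}{P(\lambda)}\qquad\text{whenever }P(\lambda)\ne0.\tag{7.4}$$
The first equality is the definition of $\chi_0$. We have $\psi_0=\phi(\zeta_0-\lambda)$ and $\langle\psi_0,\Xi_0/P\rangle=1$, so
$$\Xi_0/P=W(2\lambda)\,\psi_0+e/\langle\psi_0,e\rangle .$$
Let $2\lambda$ be near a point $y$ of $D$. In (6.1), replace the residue at $y$ by an integral over a fixed circle that encloses both $y$ and $2\lambda$, and correct for the pole at $z=2\lambda$. This shows that $\chi_0-W(2\lambda)\psi_0$ is holomorphic at $\lambda=y/2$.

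Thus $\chi_0-\Xi_0/P$ is entire. It has type $(-1,-\zeta_0)$, so it vanishes by Lemma 1. This proves (7.4), and also $U_0=1$.

Now suppose that $\Phi_\mu$ represents $u_\mu$, that $U_\mu\ne0$, and that $\langle\chi_\mu,\Xi_\mu\rangle$ vanishes identically. Put $a=a_{\mu+1}$. By (2.5) and (7.1), $\Xi_\mu(a)\in\mathbb Cu_{\mu+1}$. This vector is non-zero because $P(a)\ne0$. Hence $\Phi_{\mu+1}=\chi_\mu(a)$ is a multiple of $u_{\mu+1}$, and it is non-zero by (4.2).

The edge is not singular, so $U_{\mu+1}\ne0$ by (4.3). By (2.7) and (4.3), the matrix $L_a(u_\mu,u_{\mu+1};\lambda)$ carries $\Xi_\mu$ and $\chi_\mu$ to non-zero multiples of $\Xi_{\mu+1}$ and $\chi_{\mu+1}$ for generic $\lambda$. So $\langle\chi_{\mu+1},\Xi_{\mu+1}\rangle$ vanishes identically, and the induction continues. ∎

The condition on $P$ in Definition 3 is not implied by the condition on the edges. For example, if $a_\mu=a_{\mu+1}$ and $u_{\mu-1}=u_{\mu+1}$, then $P(a_\mu)=0$ by (2.6) and (2.7). Nevertheless it excludes no solution of our problem.

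**Lemma 6.** *The Cauchy data of a non-singular strip solution are admissible on every path.*

*Proof.* Let $\Phi,\psi,U$ come from the functional given by Theorem 1. For a vertex $x$ on level $M$ or $M+1$ put
$$P_x(\lambda)=\langle\psi_x(\lambda),\,\phi(\zeta_x-2\gamma+\lambda)\rangle .$$
Write $\doteq$ for equality up to a non-zero constant and a power of $[2\lambda]$.

By (2.7) and (4.3), $\langle\psi_{\mu-1},\Xi_{\mu-1}\rangle\doteq\langle\psi_\mu,\Xi_\mu\rangle$ along the path. So $P\doteq P_x$ at its last vertex.

Take any edge, with parameter $a$, from $x$ on level $M$ to $x'$ on level $M+1$. With $\xi=\zeta_{x'}-2\gamma$, formula (2.3) gives
$$L_a(\phi(\xi),\Phi_x;\lambda)\,\phi(\xi+\lambda)=-[2\lambda]\,\langle\phi(\xi+a),\Phi_x\rangle\,\phi(\xi-a+\lambda).$$
The bracket on the right is non-zero because the edge is not singular. Using (2.7) and (4.3) again, $P_x\doteq P_{x'}$. These edges form a connected staircase, so $P\doteq P_x$ for every $x$ on level $M$.

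Finally, $P_x(a)$ is a non-zero multiple of $\langle\psi_x(a),\Phi_{x'}\rangle=U_x\ne0$. Every $\alpha_n$ and $\beta_m$ occurs as $a$ somewhere on the staircase. ∎

## 8 Explicit form of the solution

The preceding lemmas combine to give the main result.

**Theorem 2.** *Fix $M\ge1$, $\zeta_0$, $\gamma$ and the lattice parameters.*

*(i) Let $u$ be a non-singular strip solution. From its values on any path, form $P$ and $W$ by (7.1)–(7.3). At every vertex of the strip, $u$ is represented by the non-zero vector*
$$\Phi=\frac{1}{k!\,(-2\pi i)^k}\oint\!\cdots\!\oint\Delta(z)^2\,\phi\Big(\zeta-\sum_{j=1}^kz_j\Big)\prod_{j=1}^k[z_j]\,w_X(z_j)\,W(z_j)\,dz_j,\tag{8.1}$$
*where $k=\lceil(n+m)/2\rceil$. Each variable runs over small circles around the distinct zeros of $P(z/2)$ modulo $\Lambda$.*

*(ii) Non-singular strip solutions correspond bijectively to pairs $(D,\ell)$. Here $D$ is a spectral divisor, and $\ell$ is a functional supported on $D$, taken up to a factor, with $U\ne0$ on levels $0,\dots,M+1$. The divisor $D$ is that of $P(z/2)$.*

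*(iii) For $M\ge2$ every spectral divisor occurs, whatever its multiplicities. The functionals allowed in (ii) are those outside countably many hypersurfaces in $\mathbb P^{K-1}$.*

*Proof.* (i) By Lemmas 6 and 5, $\Phi$ represents $u$ on the given path. By Lemma 3, $\Phi\in\mathbb C\,\phi(\zeta-2\gamma)$ on levels $M+1$ and $M+2$.

Suppose that $\Phi$ represents $u$ on some path. Then $U\ne0$ on that path by (4.3). The property survives each of the following moves.

- *Exchanging two consecutive steps in different directions.* In (4.5) the matrix is invertible and $U\ne0$. So $\Phi$ at the new vertex is non-zero, and is the only value allowed by (2.4).
- *Changing the first step, with its upper end fixed.* The new vertex is on level $0$, where $\Phi=\phi(\zeta)$.
- *Changing the last step, with its lower end fixed.* The new vertex is on level $M+1$, and $\Phi\ne0$ there by (4.2).

These moves connect all paths, so $\Phi$ represents $u$ on levels $0,\dots,M+1$. Level $M+2$ follows from (4.2) in the same way, and level $-1$ is immediate.

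(ii) A pair $(D,\ell)$ gives a non-singular strip solution by Theorem 1 and Lemma 3. Conversely, (i) provides a pair for each solution. Its divisor is spectral: for even $M$, the presence of $0$ in $D$ would force $\Phi=0$ on level $M+2=2K$.

The solution determines $\ell$ up to a factor by Theorem 1. If $\ell$ were supported on two different spectral divisors, it would be supported on a divisor of degree less than $K$. Then $\Phi$ would vanish on level $2K-1\le M+2$, which is impossible.

(iii) This follows from Lemma 4. ∎

In particular the zeros of $P$ are constants of motion. When they are simple, (8.1) is the sum (6.2). For constant lattice parameters, passing to complementary subsets in (6.2) gives the form of solution found in [6], with $y_i=2\lambda_i$. So **the parameters $\lambda_i$ of [6] are zeros of $P$, and the amplitudes are fixed by the residues of $W$**. For odd $M$, the extra point $y=0$ accounts for the two degrees of homogeneity that appear in [6] on odd levels.

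Formula (8.1) can also be written with determinants. For $k\ge1$, choose generic $\theta_1,\dots,\theta_k$ and $\xi$, and put
$$t_\pm=\sum_j\theta_j-\zeta\mp\xi,\qquad g_j^\pm(z)=[z-\theta_j+t_\pm]\prod_{i\ne j}[z-\theta_i].$$
Frobenius's determinant formula [19] states that
$$\det\big(g_j^\pm(z_i)\big)=(-1)^{k(k-1)/2}\,[t_\pm]^{k-1}\,\Delta(\theta)\,\Delta(z)\,\Big[\sum z_i-\zeta\mp\xi\Big].$$
The Cauchy–Binet formula and (2.1) then give
$$\det\big(\ell(w_X\,g_i^+g_j^-)\big)_{i,j=1}^k=\big([t_+][t_-]\big)^{k-1}\Delta(\theta)^2\,\langle\Phi,\phi(\xi)\rangle.\tag{8.2}$$
Two values of $\xi$ express a Möbius coordinate of $u$ as a ratio of $k\times k$ determinants.

The zeros of $P$ need not be computed at all. Differentiating (7.4) gives the moments
$$\ell\left(\partial_\lambda^j\,\frac{\phi(\zeta_0+\lambda-z)}{[z][z-2\lambda]}\right)=\partial_\lambda^j\,\frac{\Xi_0(\lambda)}{P(\lambda)},\qquad \lambda\in\{\alpha_n,\beta_m\},\quad j\ge0.\tag{8.3}$$
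The $j$th function on the left has a pole of order exactly $j+1$ at $z=2\lambda$. For $j=0$ its components also span the function $[2\zeta_0-z]/[z]$. By partial fractions, the moments (8.3) determine $\ell$ on $\mathcal F_\infty$. Hence each $\Phi$ is a polynomial in the Cauchy data and finitely many of the quantities $1/P(\alpha_n)$ and $1/P(\beta_m)$.

## 9 Relation to periodic solutions

In [6] periodic solutions are obtained by gluing strips, with the period running across the boundaries. We now let the period run along a single boundary. Assume that
$$\alpha_{n+p}=\alpha_n,\qquad\beta_{m+p}=\beta_m,\qquad \gamma:=\sum_{i=0}^{p-1}\alpha_i\equiv\sum_{i=0}^{p-1}\beta_i\pmod\Lambda.\tag{9.1}$$
This makes the boundary values periodic under $(n,m)\to(n+p,m-p)$. It forces $p\ge2$, and for constant parameters it says that $p(\alpha-\beta)\in\Lambda$.

**Theorem 3.** *Assume (9.1). Let $u$ be non-singular to depth $2p-1$, with $u(n+p,m-p)=u(n,m)$. Then $u$ is represented by $\phi(\zeta-2\gamma)$ on levels $2p-1$ and $2p$. It is therefore a non-singular strip solution with $M=2p-2$.*

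*Generic $p$-periodic values on level $1$ generate a solution satisfying these hypotheses.*

*Proof.* Shifting a parameter by a period does not change the equation. So we may assume that the two sums in (9.1) are equal. Then
$$\varpi(z)=\prod_{i=0}^{p-1}\frac{[z-2\beta_i]}{[z-2\alpha_i]}$$
is an elliptic function of degree $p$. The translation by $(p,-p)$ preserves $\zeta$ and multiplies $w_X$ by $\varpi$.

Let $\ell$ be the functional of $u$ given by Theorem 1. By periodicity, $F\mapsto\ell(\varpi F)$ represents the same solution. Uniqueness gives $\ell(\varpi F)=\kappa\,\ell(F)$ on $\mathcal F_\infty$, for a constant $\kappa\ne0$.

Let $D$ be the divisor of zeros of $\varpi-\kappa$. It has degree $p$ and contains no point $2\alpha_n$ or $2\beta_m$. By Abel's theorem its sum is $2\gamma$. If $F\in\mathcal F_\infty$ and $[z]F$ vanishes on $D$, then $G=F/(\varpi-\kappa)$ lies in $\mathcal F_\infty$, and
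$$\ell(F)=\ell(\varpi G)-\kappa\,\ell(G)=0 .$$
So $\ell$ is supported on $D$, and Lemma 3 gives the second boundary.

For the last statement, take $\kappa\ne0,\infty,\varpi(0)$. The fibre of $\varpi$ over $\kappa$ is a spectral divisor for $M=2p-2$. By Theorem 2(iii) it carries a non-singular strip solution. Its functional satisfies $\ell(\varpi F)=\kappa\,\ell(F)$, so the solution is periodic.

Non-singularity to depth $2p-1$ is a Zariski-open condition on the $p$ values on level $1$. We have just shown that it is satisfied somewhere, so it holds generically. ∎

In particular, no periodic solution as above is non-singular on the whole half-plane. For generic data the second boundary appears after exactly $2p-2$ free diagonals.

## 10 Extension to the other equations and to multidimensions

For the remaining equations of [6] take $\phi=(f,1)^T$ and the following data.

| | $f(\xi)$ | $[z]$ | $\mathcal F$ |
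|---|---|---|---|
| Q3$^\delta$ | $\frac12(e^\xi+\delta^2e^{-\xi})$ | $2\sinh(z/2)$ | rational in $e^z$, finite at $\pm\infty$, with $F(+\infty)=\delta^2e^{-2\zeta_0}F(-\infty)$ |
| Q2 | $\xi^2$ | $z$ | rational, with $F=C(1-2\zeta_0/z)+O(z^{-2})$ for some $C$ |
| Q1$^1$ | $\xi$ | $z$ | rational, with $F(\infty)=0$ |

Define $\{z\}$ by $\langle\phi(\xi),\phi(\xi')\rangle=\{\xi+\xi'\}[\xi-\xi']$. It replaces $[\,\cdot\,]$ in the denominator of (2.3) and in the function $[2\zeta-z]$. Then (2.4) is the three-leg form of the equation in question [2]. The lattice $\Lambda$ becomes $2\pi i\mathbb Z$ for Q3 and $\{0\}$ otherwise.

Each pair $([\,\cdot\,],\phi)$ in the table is a locally uniform limit of elliptic pairs $([\,\cdot\,],A\phi(\cdot+t))$ with $A\in GL_2$. For Q3 the period $2\pi i$ is kept fixed. The shift $t$ is needed only for Q3$^0$ and Q1$^1$. The matrix $A$ changes coordinates on $\mathbb P^1$ and $t$ moves $\zeta_0$, so our results apply to the approximating equations.

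**Corollary 1.** *For Q3$^\delta$, Q2 and Q1$^1$, Theorem 1 and the first statement of Theorem 3 hold. Every non-singular strip solution is represented by (4.1), with $\ell$ determined from its Cauchy data by (8.3).*

*Proof.* Inspection of leading terms shows that the argument of (4.1) lies in $\mathcal F(X)$ in each variable, and that $\dim\mathcal F(X)=|X|$ for $|X|\ge1$. The identities (2.5)–(2.7) pass to the limit. So does Lemma 2 for sums of evaluations, and hence it holds for all $\ell$. The proofs of Theorem 1 and Lemma 6 now apply unchanged.

Given a non-singular strip solution, use its Cauchy data for the approximating equations. Only finitely many lattice parameters enter at any given vertex, and for these the data remain admissible near the limit. For $x=(n,m)$ with $n,m\ge0$, the functions in (8.3) provide a basis of $\mathcal F_x$ that is distinguished by its pole orders. It therefore remains a basis in the limit. So the functionals, and with them the vectors $\Phi$, converge.

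The limit has the moments (8.3), satisfies $U_0=1$, and has $\Phi\in\mathbb Cu$ on the path and on the boundaries. Non-vanishing propagates along the path by (4.2) and (4.3). It then spreads over the strip by the moves used in Theorem 2(i).

Finally, periodic values on level $1$ that are non-singular to depth $2p-1$ remain so near the limit. The first statement of Theorem 3 follows by continuity. ∎

Now consider Q4 on $\mathbb Z^d$, with level $n_1+\dots+n_d$. Assume that $[2a]\ne0$ for every lattice parameter $a$, and that $[2a-2a']\ne0$ for parameters in different directions. Definition 1 and the sums $Y$ extend in the obvious way.

**Corollary 2.** *Every non-singular strip solution on $\mathbb Z^d$ is represented by (8.1), with $P$ and $W$ computed on a straight path in the first direction.*

*Proof.* Apply Lemma 6 in each coordinate plane containing the path. It shows that $P$ vanishes at no lattice parameter. Lemma 2 concerns a single edge, Lemma 5 a single path and Lemma 3 a single vertex, so all three remain valid. The three moves in the proof of Theorem 2(i) still connect all paths. ∎

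## 11 Concluding remarks

The singularity-bounded strip for Q4 has a complete spectral transform. The Cauchy data determine a divisor on the elliptic curve and a functional supported on it. A lattice step acts by multiplying the weight $w_X$ by an explicit function. A second singular boundary appears whenever the functional has finite support, and periodicity along the first boundary forces this.

Some cases remain outside our results. We have not classified solutions with additional singular edges inside the strip, although (8.1) satisfies the homogeneous equation for all admissible data. For Q3, Q2 and Q1 the zeros of $P$ can escape to infinity. The moments (8.3) still solve the Cauchy problem there, but parts (ii) and (iii) of Theorem 2 are proved only for Q4. Singular boundaries of other shapes also remain to be treated.
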